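\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\card}{card}

\title{Hausdorff measure and exact approximation order on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

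\begin{document}

\begin{abstract}
Let $X$ be a flag variety over $\Q$, with any height and with its Carnot--Carath\'eodory distance, and let $\beta$ be its almost sure diophantine exponent. For every non-increasing function $\psi(q)=o(q^{-\beta})$ and every $0<s<\dim_H X$, we prove that the exactly $\psi$-approximable points of $X$ have the same $s$-dimensional Hausdorff measure as the $\psi$-approximable points. An explicit integral decides whether this measure is zero or infinite. In particular the two sets have the same dimension, as Bandi and de Saxc\'e proved in $\R^n$ and predicted for flag varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a connected semisimple $\Q$-group and $\bP$ a proper parabolic $\Q$-subgroup. We write $X$ and $X(\Q)$ for the sets of real and rational points of the flag variety $\bG/\bP$. Embed this variety in $\PP(V)$, where $V$ is an irreducible representation over $\Q$, as the orbit of a rational line $o=[\be]$ with stabilizer $\bP$. A point $v\in X(\Q)$ is then represented by a primitive vector $\bv$ in a fixed lattice $V(\Z)$.

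By a \emph{height} we mean any function $H$ on $X(\Q)$ such that $H(v)\asymp\norm{\bv}$. The height attached to an ample line bundle is always a power of such a function. As a \emph{distance} $d$ on $X$ we allow any distance bi-Lipschitz equivalent to the Carnot--Carath\'eodory distance used in \cite{saxce} and recalled in \S\ref{ss:dani}. On projective spaces, Grassmannians and quadrics, the latter is the Riemannian distance. For a non-increasing function $\psi\colon(0,\infty)\to(0,\infty)$, put
\begin{gather*}
W(\psi)=\{x\in X: d(x,v)<\psi(H(v))\text{ for infinitely many }v\in X(\Q)\},\\
E(\psi)=W(\psi)\setminus\bigcup_{c<1}W(c\psi),
\qquad
\lambda_\psi=\liminf_{q\to\infty}\frac{-\log\psi(q)}{\log q}.
\end{gather*}
The points of $E(\psi)$ are called \emph{exactly $\psi$-approximable}. Their study in $\R^n$ goes back to Jarn\'ik \cite{jarnik}. The following theorem is due to Bugeaud \cite{bugeaud} and Bugeaud and Moreira \cite{bm} for $n=1$, and to Bandi and de Saxc\'e \cite{bs} in general.

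\begin{theorem}[Bandi and de Saxc\'e]\label{thm:bs}
In $\R^n$ with the supremum norm, if $\psi$ is non-increasing and $\psi(q)=o(q^{-\frac{n+1}{n}})$, then $\dim_HE(\psi)=\dim_HW(\psi)$.
\end{theorem}

The conclusion of \cite{bs} predicts the same equality for quadrics, Grassmannians and all flag varieties. We prove this prediction, in the stronger form of an equality of Hausdorff measures. Let $D=\dim_HX$, and let $\beta$ be the almost sure diophantine exponent of $X$, computed in \cite{saxce}. Both numbers are given by \eqref{eq:Dbeta} below, which may be taken as their definition.

\begin{theorem}[Existence of exactly approximable points]\label{thm:existence}
If $\psi$ is non-increasing and $\psi(q)=o(q^{-\beta})$, then $E(\psi)$ is dense in $X$.
\end{theorem}

\begin{theorem}[Hausdorff measure of exactly approximable points]\label{thm:main}
Let $\psi$ be non-increasing with $\psi(q)=o(q^{-\beta})$. For every $s\in(0,D)$ and every open set $\mathcal O\subset X$,
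\[
\cH^s(E(\psi)\cap\mathcal O)=\cH^s(W(\psi)\cap\mathcal O).
\]
In particular, $\dim_HE(\psi)=\dim_HW(\psi)$.
\end{theorem}

Theorem~\ref{thm:bs} follows by taking $X=\PP^n$, with a distance that coincides on a cube with the one given by the supremum norm. This case also shows that the hypotheses cannot be dropped. For $\psi(q)=q^{-\beta}(\log q)^{-1/n}$, Khintchine's theorem implies that $W(\psi)$ has full measure and $E(\psi)$ is null, so the equality fails at $s=D$. For $\psi(q)=Cq^{-\beta}$ with $C$ large, $E(\psi)$ is empty by Dirichlet's theorem.

\bigskip
To give the common value of the two measures we need some notation. Let $\fa$ be the real Lie algebra of a maximal $\Q$-split torus in a minimal parabolic $\Q$-subgroup $\bP_0\subset\bP$. Denote by $\Delta$ the set of simple roots, by $\omega_\alpha$ the fundamental weights, and by $2\rho$ the sum of the positive roots, with multiplicities. Let $\theta\subset\Delta$ be the set of simple roots of the Levi factor of $\bP$, and let $\chi$ be the weight of $\be$. Define $Y\in\fa$ by $\alpha(Y)=0$ for $\alpha\in\theta$ and $\alpha(Y)=1$ for $\alpha\in\Delta\setminus\theta$. Then
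\begin{equation}\label{eq:Dbeta}
D=2\rho(Y)\qquad\text{and}\qquad\beta=1/\chi(Y).
\end{equation}
Consider the polytope
\[
\Pi=\{h\in\fa:\ \omega_\alpha(h)\geq0\text{ and }\alpha(h)\leq\alpha(Y)\text{ for all }\alpha\in\Delta\}
\]
and the function
\[
\delta(y)=\max\{2\rho(h):\ h\in\Pi,\ \chi(h)\leq y\}.
\]
It is a concave, piecewise affine, increasing bijection from $[0,1/\beta]$ to $[0,D]$; see \S\ref{ss:polytope}. Given $s\in(0,D)$, let $y=\delta^{-1}(s)$, let $b>0$ be the left derivative of $\delta$ at $y$, and put
\begin{equation}\label{eq:face}
F=\{h\in\Pi:2\rho(h)=s+b(\chi(h)-y)\},\quad k=\dim F-1,\quad y_1=\max_F\chi.
\end{equation}
Theorem~\ref{thm:main} is contained in the next statement.

\begin{theorem}[Zero--infinity law]\label{thm:law}
Let $\psi$ be non-increasing with $\psi(q)=o(q^{-\beta})$, and let $s\in(0,D)$. If
\begin{equation}\label{eq:integral}
\int_1^\infty q^{b-1}\,\psi(q)^{by}\,\bigl(1+\abs{\log(q\,\psi(q)^{y_1})}\bigr)^k\,dq
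\end{equation}
converges, then $\cH^s(W(\psi))=0$. If it diverges, then $\cH^s(E(\psi)\cap\mathcal O)=\infty$ for every non-empty open set $\mathcal O$. Consequently,
\[
\dim_HE(\psi)=\dim_HW(\psi)=\delta(1/\lambda_\psi).
\]
\end{theorem}

When $\bP$ is maximal, $2\rho-\beta D\chi$ is the sum of the positive roots of the Levi factor. It is non-positive on $\Pi$, where it vanishes exactly on the segment $[0,Y]$. The criterion then takes a familiar form.

\begin{corollary}[Quadrics and Grassmannians]
Assume that $\bP$ is a maximal parabolic $\Q$-subgroup. For $\psi$ and $s$ as above, $\cH^s(E(\psi))$ is zero or infinite according as $\int_1^\infty q^{\beta D-1}\psi(q)^s\,dq$ converges or diverges, and $\dim_HE(\psi)=\beta D/\lambda_\psi$. Here $\beta D=N$ for a Grassmannian of subspaces of $\R^N$ with the Pl\"ucker height, and $\beta D=n$ for a smooth quadric of dimension $n\geq3$ with a rational point.
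\end{corollary}

In general $\delta$ is not linear, because rational points may accumulate on subvarieties. For example, on $\PP^1\times\PP^1$ with the height $H(v_1)H(v_2)^2$, one finds $\beta=\frac23$ and $\dim_HE(\psi)=\min(\frac{2}{\lambda_\psi},\frac1{\lambda_\psi}+\frac12)$.

\bigskip
Theorem~\ref{thm:bs} has already been extended to weighted approximation by Bandi and Fregoli \cite{bf}, and to inhomogeneous systems of linear forms by He, Li and Wang \cite{hlw}. These results concern the dimension. Tan, Tian, Wang and Wu \cite{ttww} obtained a law for Hausdorff measures, with general gauge functions, in a framework close to that of Bandi, Ghosh and Nandi \cite{bgn}. That framework requires the rational points to be well separated, which fails at the scale $H^{-\beta}$ already in $\PP^2$. As for the larger set $W(\psi)$, theorems of Jarn\'ik type were proved for quadrics by Fishman, Kleinbock, Merrill and Simmons \cite{fkms}, and for flag varieties with the anticanonical height by de Saxc\'e \cite{saxce}. Zheng \cite{zheng} also derived a Jarn\'ik--Besicovitch theorem on flag varieties from a shrinking target problem.

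As in \cite{bugeaud,bs}, we construct points lying in thin annuli around a sequence of rational points, and as in \cite{bs} we use a diagonal orbit to keep all other rational points away. The excursions of that orbit in the cusp can no longer be prescribed by a single template: the most economical ones depend on $s$, and at the critical exponent many scales must be used together. We select them instead by comparing two estimates of Hausdorff content. On a suitable range of times, the points whose orbit reaches a certain level have content bounded below, while those whose orbit passes that level by a large constant have small content. A point of the first set that is not in the second lies near a rational point without competitors. Section~\ref{sec:orbits} collects the facts on diagonal orbits, Section~\ref{sec:content} proves the two estimates, and Section~\ref{sec:construction} contains the construction.

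\section{Diagonal orbits in an arithmetic quotient}\label{sec:orbits}

The $\Q$-simple factors of $\bG$ contained in $\bP$ act trivially on $V$, and we discard them. Write $G=\bG(\R)$ and $P=\bP(\R)$. Fix an arithmetic subgroup $\Gamma$ preserving $V(\Z)$, and let $\mu$ be the Haar measure on $G/\Gamma$. Representations carry Euclidean norms for which the weight spaces are orthogonal, and $\lambda_1$ denotes the first minimum of a lattice. Implied constants may depend on these data, on $d$, $H$ and $s$, and on the constants implied in the hypotheses. Any other dependence is indicated.

Let $\fa^+$ be the closed positive Weyl chamber, and write $Z\preceq Z'$ if $\omega_\alpha(Z)\leq\omega_\alpha(Z')$ for all $\alpha\in\Delta$. Dominant weights, such as $\chi$ and $\rho$, are non-decreasing for this order. Put $Y^*=-w_0Y$, where $w_0$ is the longest element of the Weyl group. The inverse of an irreducible Cartan matrix has positive entries, so our normalization of $\bG$ gives
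\[
\omega_\alpha(Y)>0,\qquad\omega_\alpha(Y^*)>0,\qquad\chi(Z)\asymp\norm Z\quad\text{for }Z\in\fa^+.
\]

\subsection{Position in the Weyl chamber}

Let $K$ be a maximal compact subgroup of $G$. By reduction theory \cite[\S15]{borel}, there are a Siegel set $\mathfrak S$ and a finite set $\mathcal C\subset\bG(\Q)$ such that the map $\mathfrak S\mathcal C\to G/\Gamma$ is onto, with fibers of bounded cardinality. One has $\mathfrak S\subset\Omega_0\exp(-\fa^+)$ for some compact set $\Omega_0$. So we may choose, measurably in $\Lambda\in G/\Gamma$, an element $Z(\Lambda)\in\fa^+$ such that
\[
\Lambda\in\Omega_0\exp(-Z(\Lambda))\,\mathcal C\,\Gamma.
\]
We write $\Lambda\sim\Lambda'$ if $\Lambda'=g\Lambda$ with $g$ in a bounded subset of $G$. The following facts are standard.

\begin{lemma}\label{lem:reduction}
\begin{enumerate}[label=(\alph*)]
\item If $W$ is a $\Q$-irreducible representation with highest weight $\varpi\in\fa^*$, and $W(\Z)$ is a $\Gamma$-stable lattice in $W(\Q)$, then $\lambda_1(gW(\Z))\asymp_We^{-\varpi(Z(g\Gamma))}$.
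\item If $\Lambda\sim\exp(-Z)c\Gamma$, with $Z\in\fa^+$ and $c\in\bG(\Q)$ fixed, then $Z(\Lambda)=Z+O(1)$. In particular, $\Lambda\sim\Lambda'$ implies $Z(\Lambda)=Z(\Lambda')+O(1)$.
\item For a fixed non-empty bounded open set $O\subset G$, one has $\mu(O\Lambda)\asymp e^{-2\rho(Z(\Lambda))}$, and the fibers of the map $g\mapsto g\Lambda$ on $O$ have cardinality $\lesssim e^{2\rho(Z(\Lambda))}$. Moreover, $\mu\{\Lambda:Z(\Lambda)=Z+O(1)\}\lesssim e^{-2\rho(Z)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight spaces of $W$ are rational and $cW(\Z)$ is commensurable with $W(\Z)$, so $\lambda_1(\exp(-Z)cW(\Z))\asymp e^{-\varpi(Z)}$ for $Z\in\fa^+$. This gives (a). It also gives (b), since a positive multiple of each $\omega_\alpha$ is the highest weight of some $W$.

By invariance of $\mu$, changing $O$ changes $\mu(O\Lambda)$ by a bounded factor. Write the Langlands decomposition of $\bP_0(\R)$ relative to $\Q$ as $\exp(\fa)P_0^1$. The Haar measure on $G=K\exp(\fa)P_0^1$ has density $e^{2\rho}$, and the orbits $P_0^1c\Gamma$ are compact. Since $O\exp(-Z)c\Gamma\subset K\exp(-Z+O(1))P_0^1c\Gamma$, we get both upper bounds on $\mu$. Conversely, for large $O$, the set $O\exp(-Z)$ contains a part of $\mathfrak S$ of measure $\gtrsim e^{-2\rho(Z)}$, and the lower bound follows. Finally, if one fiber in $O$ has $N$ elements, then every point of $O\Lambda$ has at least $N$ preimages in $OO^{-1}O$, so that $N\mu(O\Lambda)\lesssim1$.
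\end{proof}

\subsection{The correspondence with rational points}\label{ss:dani}

We use the form of Dani's correspondence developed in \cite{saxce}. Let $\fg=\bigoplus_i\fg_i$ be the grading of the Lie algebra of $G$ by the eigenvalues of $\operatorname{ad}Y$, so that $P$ has Lie algebra $\bigoplus_{i\geq0}\fg_i$. Let $U$ and $U^+$ be the unipotent groups with Lie algebras $\bigoplus_{i<0}\fg_i$ and $\bigoplus_{i>0}\fg_i$, and put
\[
a_t=\exp(-tY).
\]
The space $\fg_{-1}$ defines a $G$-invariant bracket-generating distribution on the compact connected manifold $X$, and hence a Carnot--Carath\'eodory distance. Bounded subsets of $G$ act by uniformly bi-Lipschitz maps. On bounded subsets of $U$ one has $d(uo,u'o)\asymp\abs{u^{-1}u'}$, where $\abs\cdot$ is a homogeneous norm: $\abs{a_tua_{-t}}=e^t\abs u$. In particular, $\vol B(x,r)\asymp r^D$ for $r\leq1$. All balls are closed.

For $x\in X$ choose $g_x\in K$ with $g_xo=x$, and for $t\geq0$ set
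\[
\Lambda(x,t)=a_tg_x^{-1}\Gamma,\qquad Z(x,t)=Z(\Lambda(x,t)),\qquad c_x(t)=-\chi(Z(x,t))\leq 0.
\]
By Lemma~\ref{lem:reduction}(a), $c_x(t)=\log\lambda_1(a_tg_x^{-1}V(\Z))+O(1)$, and for $j\geq0$,
\begin{equation}\label{eq:speed}
Z(x,t+j)=Z(x,t)+O(1+j),\qquad Z(x,t+j)\preceq Z(x,t)+(j+O(1))Y.
\end{equation}

Let $U_1\subset U$ and $U_1^+\subset U^+$ be the exponentials of small balls centered at $0$, with normalized Lebesgue measure $\Leb$. The map $\pi_{x,t}(u)=g_xa_{-t}u^{-1}o$ sends $U_1$ onto a set lying between $B(x,ce^{-t})$ and $B(x,\frac12e^{-t})$, for some constant $c>0$, and it multiplies measures by a factor $\asymp e^{-Dt}$. Bounded subsets of $P$ remain bounded under conjugation by $a_t$, $t\geq0$. It follows that $\Lambda(go,t)\sim a_tg^{-1}\Gamma$ for bounded $g$, and that
\begin{gather}
\Lambda(\pi_{x,t}(u),t+j)\sim a_ju\Lambda(x,t)\quad\text{for }u\in U_1,\ j\geq0,\label{eq:chart}\\
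d(x,x')\lesssim e^{-t}\ \Longrightarrow\ a_tg_{x'}^{-1}g_xa_{-t}\text{ is bounded}.\label{eq:close}
\end{gather}
In the situation of \eqref{eq:close} we thus have $Z(x',t)=Z(x,t)+O(1)$. We use this freely.

\begin{lemma}\label{lem:dani}
Let $v\in X(\Q)$.
\begin{enumerate}[label=(\alph*)]
\item If $t\geq0$ and $d(x,v)\lesssim e^{-t}$, then $\norm{a_tg_x^{-1}\bv}\asymp H(v)e^{-t/\beta}$. Hence $c_x(t)\leq\log H(v)-t/\beta+O(1)$.
\item Assume that $\log H(v)-\sigma/\beta\leq c_v(\sigma)+M$. Then, for all $t\geq\sigma$ and all $\bw\in V(\Z)\setminus\R\bv$,
\[
\norm{a_tg_v^{-1}\bw}\gtrsim_Me^{t-\sigma}H(v)e^{-t/\beta}.
\]
In particular, if $w\in X(\Q)\setminus\{v\}$ and $d(v,w)\lesssim e^{-t}$, then $H(w)\gtrsim_Me^{t-\sigma}H(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $g_v^{-1}\bv$ is a multiple of $\be$ of norm $\asymp H(v)$, so (a) follows from \eqref{eq:close}.

For (b), let $\lambda$ be the first minimum of the lattice $a_\sigma g_v^{-1}V(\Z)$, and let $\bv',\bw'$ be the images of $\bv,\bw$ in it. We have $\bv'\in\R\be$ and $\norm{\bv'}\lesssim_M\lambda$. By the pigeonhole principle there are integers $1\leq i\lesssim_M1$ and $j$ such that the component of $i\bw'-j\bv'$ along $\be$ has norm at most $\lambda/2$. The component of $\bw'$ in $\be^\perp$ therefore has norm at least $\lambda/(2i)\gtrsim_M\norm{\bv'}$. On $\be^\perp$ the eigenvalues of $Y$ are at most $\chi(Y)-1$, and the result follows.
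\end{proof}

\subsection{Counting and non-divergence}

The first lemma is proved by Margulis's thickening argument.

\begin{lemma}\label{lem:count}
Let $x_0\in X$, $t,j\geq0$ and $Z\in\fa^+$. An $e^{-t-j}$-separated set of points $x$ satisfying $d(x,x_0)\lesssim e^{-t}$ and $Z(x,t+j)=Z+O(1)$ has cardinality
\[
\lesssim\exp\bigl(Dj+2\rho(Z(x_0,t))-2\rho(Z)\bigr).
\]
\end{lemma}

\begin{proof}
The two conditions persist, with other constants, on the balls $B(x,e^{-t-j})$. A ball of radius $O(e^{-t})$ is covered by $O(1)$ sets $\pi_{x_1,t}(U_1)$. By \eqref{eq:chart} it is therefore enough to show that, for every $\Lambda$, the set $S=\{u\in U_1:Z(a_ju\Lambda)=Z+O(1)\}$ has measure $\lesssim e^{2\rho(Z(\Lambda))-2\rho(Z)}$.

Let $P_1$ be a bounded neighborhood of the identity in $P$. The set $P_1S$ has Haar measure $\asymp\Leb S$, and all points of $a_jP_1S\Lambda$ have position $Z+O(1)$. Hence $\mu(P_1S\Lambda)\lesssim e^{-2\rho(Z)}$, and the bound on fibers in Lemma~\ref{lem:reduction}(c) concludes the proof.
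\end{proof}

Next we need Kleinbock's version \cite[Theorem~2.2]{kleinbock} of the Kleinbock--Margulis estimate \cite{km}. For polynomial maps it reads as follows. \emph{Let $\phi\colon\R^n\to\mathrm{GL}_N(\R)$ be a polynomial map, $B\subset\R^n$ a ball and $0<r\leq1$. Assume that $\sup_{u\in B}\norm{\phi(u)\bw}\geq r^j$ for all $j$ and all non-zero $\bw\in\wedge^j\Z^N$. Then}
\[
\Leb\{u\in B:\lambda_1(\phi(u)\Z^N)<\eps r\}\leq C\eps^\kappa\Leb B\qquad(0<\eps\leq1),
\]
\emph{where $C,\kappa>0$ depend only on $n$, $N$ and a bound on the degree of $\phi$.} We deduce a statement in the Weyl chamber, in the spirit of those in \cite{saxce}.

\begin{lemma}\label{lem:nondiv}
There is $\kappa>0$ with the following property. If $t,R\geq0$, $Z'\in\fa^+$ and $Z(\Lambda)-tY^*\preceq Z'$, then
\[
\Leb\{u\in U_1:Z(a_tu\Lambda)\not\preceq Z'+RY\}\lesssim e^{-\kappa R}.
\]
The same holds with $(Y^*,U_1,a_t)$ replaced by $(Y,U_1^+,a_{-t})$.
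\end{lemma}

\begin{proof}
Let $W$ be $\Q$-irreducible with highest weight $\varpi$. The largest eigenvalue of $-Y$ on $W$ is $\varpi(Y^*)$. The sum $W'$ of the other eigenspaces is rational and $P$-stable. We follow an argument of Shah \cite{shah}. If $U_1\bw\subset W'$, then $G\bw\subset W'$ because $PU_1$ is Zariski dense. Thus $\bw$ lies in the proper rational submodule $\bigcap_{g\in\bG(\Q)}gW'$, which is zero. By compactness, it follows that
\[
\sup_{u\in U_1}\norm{a_tu\bw}\gtrsim_We^{t\varpi(Y^*)}\norm\bw\qquad\text{for all }\bw\in W(\R).
\]
Write $\Lambda=g\Gamma$. Lemma~\ref{lem:reduction}(a) now gives $\sup_{u\in U_1}\norm{a_tug\bw}\gtrsim_We^{-\varpi(Z')}$ for all non-zero $\bw\in W(\Z)$.

For $\alpha\in\Delta$, let $V_\alpha$ be $\Q$-irreducible with highest weight $\varpi_\alpha$, a positive multiple of $\omega_\alpha$. Each $\Q$-irreducible component of $\wedge^jV_\alpha$ has highest weight $\varpi$ satisfying $\varpi(Z')\leq j\varpi_\alpha(Z')$, because $Z'\in\fa^+$. So Kleinbock's theorem applies to $u\mapsto a_tug$ acting on $V_\alpha$, with $r\asymp e^{-\varpi_\alpha(Z')}$. It shows that $\varpi_\alpha(Z(a_tu\Lambda))\leq\varpi_\alpha(Z'+RY)$ outside a set of measure $O(e^{-\kappa R})$. This proves the first assertion. The second is proved in the same way, with the opposite parabolic subgroup in place of $P$.
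\end{proof}

Fix a large constant $C_0$. A ball $B(x,e^{-t})$ will be called \emph{regular, of time $t$,} if $t\in\N$ and $\norm{Z(x,t)}\leq C_0$. We take $C_0$ so large that all balls of time $0$ are regular, and that Lemma~\ref{lem:nondiv} with $Z'=0$ yields the following.
\begin{equation}\label{eq:return}
\begin{minipage}{0.85\textwidth}
If $Z(x,t)\preceq jY^*$ and $t+j\in\N$, then $B(\pi_{x,t}(u),e^{-t-j})$ is regular for all $u$ in a subset of $U_1$ of measure at least $3/4$.
\end{minipage}
\end{equation}
Inside a regular ball, one finds a rescaled copy of every small part of $X$.

\begin{lemma}\label{lem:rescale}
There is $r_0>0$ such that, for every regular ball $B$ of time $t$ and every $z\in X$, some $\gamma\in\bG(\Q)$ maps $B(z,r_0)$ into $\frac12B$, multiplies distances on $B(z,r_0)$ by factors $\asymp e^{-t}$, and satisfies $H(\gamma v)\lesssim e^{t/\beta}H(v)$ for all $v\in X(\Q)$.
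\end{lemma}

\begin{proof}
Let $x$ be the center of $B$. There is $\gamma_0\in\Gamma$ such that $g=a_tg_x^{-1}\gamma_0$ lies in a fixed compact set $\Omega$. For a small constant $r_1$, the map $g_xa_{-t}$ sends $B(o,2r_1)$ into $\frac12B$ and multiplies distances there by $\asymp e^{-t}$. Since $\bG(\Q)$ is dense in $G$ and $\Omega\times X$ is compact, we have $d(g\gamma_1z,o)<r_1$ for some $\gamma_1$ in a fixed finite subset of $\bG(\Q)$. Take $\gamma=\gamma_0\gamma_1=g_xa_{-t}g\gamma_1$. The bound on heights holds because $\gamma$ acts on $V$ with bounded denominators and with norm $\lesssim e^{t/\beta}$.
\end{proof}

\section{Excursions and Hausdorff content}\label{sec:content}

From now on $s\in(0,D)$ is fixed. The \emph{content} $\abs A_s$ of a set $A\subset X$ is the infimum of $\sum r_i^s$ over all countable covers of $A$ by balls of radii $r_i$. Note that
\begin{equation}\label{eq:volcontent}
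\vol A\lesssim\abs A_s^{D/s}.
\end{equation}
With the notation \eqref{eq:face}, our estimates are expressed through the function
\[
f(n,\ell)=e^{b(\ell-yn)}\,(1+\abs{\ell-y_1n})^k\qquad(n,\ell\in\R),
\]
which satisfies
\begin{equation}\label{eq:submult}
f(n+n',\ell+\ell')\leq f(n,\ell)f(n',\ell').
\end{equation}
In particular, $f(n,\ell')\lesssim f(n,\ell)$ for $\ell'\leq\ell$, and bounded changes in $n$ and $\ell$ change $f$ by a bounded factor.

\subsection{The polytope and an upper bound}\label{ss:polytope}

Every $h\in\Pi$ satisfies $0\preceq h\preceq Y$. So $\Pi$ is compact, and $2\rho$ attains its maximum $D$ on $\Pi$ only at $Y$. The weight $\chi$ is a combination with positive coefficients of the $\omega_\alpha$, $\alpha\notin\theta$. If $h\in\Pi$ and $\chi(h)=0$, then $h$ lies in the span of the coroots of $\theta$ and $\alpha(h)\leq0$ for $\alpha\in\theta$. This forces $h\preceq0$, so $h=0$. Thus the concave piecewise affine function $\delta$ increases strictly from $0$ to $D$ on $[0,1/\beta]$.

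By concavity, the affine function $s+b(\chi-y)-2\rho$ is non-negative on $\Pi$. So $F$ is a face of $\Pi$, and $\chi(F)$ contains an interval $[y-\eps,y]$. Let $I$ be the set of $\alpha\in\Delta$ such that $\omega_\alpha$ does not vanish identically on $F$. Let $\fa_I\supset F$ be the span of the coroots of $I$, and define $Y_I\in\fa_I$ by $\alpha(Y_I)=\alpha(Y)$ for $\alpha\in I$. The next lemma belongs to the known combinatorics of such polytopes; compare \cite{bgh}.

\begin{lemma}\label{lem:vertex}
One has $Y_I\in F$, and $h\preceq Y_I$ for all $h\in F$. Hence $Y_I$ is the only point of $F$ where $\chi=y_1$, and $D_I:=2\rho(Y_I)\geq s$.
\end{lemma}

\begin{proof}
If $h\in F$, then $Y_I-h\in\fa_I$ and $\alpha(Y_I-h)\geq0$ for $\alpha\in I$, so $Y_I\succeq h\succeq0$. A simple root $\alpha\notin I$ is non-positive on the coroots of $I$, so $\alpha(Y_I)\leq0\leq\alpha(Y)$. Thus $Y_I\in\Pi$.

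It remains to check that $Y_I$ satisfies those equations $\omega_\alpha=0$ or $\alpha=\alpha(Y)$ that hold identically on $F$. Only $\alpha=\alpha(Y)$ with $\alpha\notin I$ needs an argument. A point in the relative interior of $F$ has positive coefficients on all the coroots of $I$. Evaluating the equation there shows that $\alpha(Y)=0$ and that $\alpha$ vanishes on $\fa_I$, as required. The last sentence of the lemma follows because $2\rho$ is strictly increasing for $\preceq$ and $b>0$.
\end{proof}

\begin{proposition}[Upper bound]\label{prop:upper}
Let $B$ be a regular ball of time $t_0$, and let $n\geq0$ and $\ell\in\R$. The set $\{x\in B:c_x(t_0+n)\leq\ell-n/\beta\}$ can be covered by $O(e^{sn}f(n,\ell))$ balls of radius $e^{-t_0-n}$.
\end{proposition}

\begin{proof}
By \eqref{eq:speed} there is $n'=n+O(1)$ such that, for every $x$ in this set, $h=n'Y-Z(x,t_0+n)$ belongs to $n'\Pi$ and satisfies $\chi(h)\leq\ell+O(1)$. By Lemma~\ref{lem:count}, the number of balls needed is $\lesssim\sum_he^{2\rho(h)}$, the sum being over a maximal $1$-separated set of such $h$. Since $\Pi$ is a polytope, there is $c>0$ such that
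\[
2\rho(h)\leq sn'+b(\chi(h)-yn')-c\operatorname{dist}(h,n'F)\qquad\text{for }h\in n'\Pi.
\]
The face $n'F$ has dimension $k+1$, and $\chi$ is not constant on it. By Lemma~\ref{lem:vertex}, its points satisfy $\norm{h-n'Y_I}\lesssim n'y_1-\chi(h)$. So, for $i,j\in\N$, the number of terms with $\operatorname{dist}(h,n'F)=i+O(1)$ and $\chi(h)=\ell-j+O(1)$ is $\lesssim(1+i+j)^{O(1)}(1+\abs{\ell-y_1n})^k$. Each of these terms is $\lesssim e^{sn+b(\ell-yn)}e^{-ci-bj}$, and we sum over $i$ and $j$.
\end{proof}

\subsection{A lower bound over many scales}

The estimate that follows is a converse to Proposition~\ref{prop:upper}. We produce the rational points by starting in the cusp and running the flow backwards, on the subvariety determined by $I$.

\begin{proposition}[Lower bound]\label{prop:lower}
There is a constant $C_1$ with the following property. Let $\mathcal N\subset\N$ be finite, and let $\ell_n\leq n/\beta$, for $n\in\mathcal N$, be real numbers with $\sum_{n\in\mathcal N}f(n,\ell_n)\geq C_1$. Let $B$ be a regular ball of time $t_0$. Then the set of $x\in B$ for which there exist $n\in\mathcal N$ and $v\in X(\Q)\cap\frac12B$ with
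\[
d(x,v)\lesssim e^{-t_0-n}\qquad\text{and}\qquad\log H(v)<t_0/\beta+\ell_n
\]
has content $\gtrsim e^{-st_0}$.
\end{proposition}

\begin{proof}
Fix $y'<y$ in the interior of $\chi(F)$, and put $s'=s+b(y'-y)<s$. The slice $F'=F\cap\{\chi=y'\}$ has dimension $k$, and $2\rho=s'$ on it.

\smallskip\noindent\emph{Step 1: reduction.}
If $C_1$ is large, we may subtract any fixed constant from all the $\ell_n$. We may also discard the indices below any fixed $n_0$ and those with $\ell_n<y'n$, since their total contribution is bounded. Finally we may replace $\ell_n$ by $\min(\ell_n,yn)$, because $f(n,yn)\geq1$. So we assume that
\[
n\geq n_0,\qquad y'n\leq\ell_n\leq yn,\qquad S:=\sum_{n\in\mathcal N}f(n,\ell_n)\geq1.
\]
We shall prove that the set
\[
A=\{x\in X:\ d(x,v)\lesssim e^{-n}\text{ and }H(v)\lesssim e^{\ell_n}\text{ for some }n\in\mathcal N,\ v\in X(\Q)\}
\]
has content $\gtrsim1$. The same is then true of $A\cap B(z,r_0/2)$ for some $z$. If $n_0$ is large, the corresponding points $v$ lie in $B(z,r_0)$, and Lemma~\ref{lem:rescale} gives the proposition.

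\smallskip\noindent\emph{Step 2: a subvariety.}
Let $\bG_I$ be the semisimple $\Q$-group generated by the root subgroups of the roots in the span of $I$. The space $\fa_I$ is the Lie algebra of a maximal $\Q$-split torus of $\bG_I$, and the sum of the positive roots of $\bG_I$ is the restriction of $2\rho$. The orbit $X_I=G_Io$ is a flag variety of $\bG_I$, with grading element $Y_I$. Since $\omega_\alpha(Y_I)>0$ for all $\alpha\in I$, no $\Q$-simple factor of $\bG_I$ lies in $\bP$. The gradings of the Lie algebra of $G_I$ defined by $Y$ and $Y_I$ agree, so the restriction of $d$ is equivalent to the Carnot--Carath\'eodory distance of $X_I$. The restriction of $H$ is a height for the irreducible $\bG_I$-module generated by $\be$.

Section~\ref{sec:orbits} therefore applies to $X_I$, with $(Y_I,D_I,y_1)$ in place of $(Y,D,1/\beta)$. In Step 3 all objects are those attached to $\bG_I$, and so are the positions $Z(x,t)$ in Step 4.

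\smallskip\noindent\emph{Step 3: backward orbits.}
For $n\in\mathcal N$ define $m=m_n\in[0,n]$ by $\ell_n=(n-m)y_1+my'$. Let $\mathcal Z_n$ be a maximal $1$-separated subset of $m(Y_I-F')$. It has $\asymp(1+m)^k\asymp(1+\abs{\ell_n-y_1n})^k$ elements. With $p_n=e^{b(\ell_n-yn)}$, we have
\begin{equation}\label{eq:pn}
\sum_np_n\card\mathcal Z_n\asymp S,\qquad e^{sn}p_n=e^{D_I(n-m)+s'm}.
\end{equation}
Fix $Z=mZ_1\in\mathcal Z_n$, where $Z_1\in Y_I-F'$. Then $Z_1$ lies in the positive chamber, $Z_1\preceq Y_I$, and
\[
2\rho(Z_1)=D_I-s',\qquad\chi(Z)=ny_1-\ell_n.
\]

Let $c=(s-s')/2$ and $\eps=c/D_I$. Consider the points $\Lambda=pu\exp(-Z)\Gamma$, where $u\in U_1^+$ and $p$ lies in a fixed bounded neighborhood of the identity in the opposite parabolic subgroup. For $j\geq0$ we have $a_{-j}\Lambda\sim a_{-j}u\exp(-Z)\Gamma$ and $Z-jY_I\preceq\max(m-j,0)Z_1$. Apply Lemma~\ref{lem:nondiv} with $R=C+\eps j$ at the integer times $j\in[0,m]$, and with $R=C$ at the times $m$ and $n$. If $C$ is a large constant, then for at least half of the elements $u$,
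\begin{equation}\label{eq:backward}
\begin{gathered}
Z(a_{-j}\Lambda)\preceq(m-j)Z_1+(\eps j+O(1))Y_I\qquad(0\leq j\leq m),\\
Z(a_{-m}\Lambda)=O(1),\qquad Z(a_{-n}\Lambda)=O(1).
\end{gathered}
\end{equation}
By Lemma~\ref{lem:reduction}(c), the set $\mathcal A$ of points $\Lambda$ obtained from these $u$ has measure $\gtrsim e^{-2\rho(Z)}$.

Since $\mu$ is invariant, the elements $g$ of a fixed large compact set such that $a_ng\Gamma\in\mathcal A$ form a set of Haar measure $\gtrsim e^{-2\rho(Z)}$. The corresponding points $x=g^{-1}o$ fill a volume $\gtrsim e^{-2\rho(Z)}$ in $X_I$. Let $Q_{n,Z}$ be a maximal $e^{-n}$-separated set of such points. Then
\begin{equation}\label{eq:Qlower}
\card Q_{n,Z}\gtrsim e^{D_In-2\rho(Z)}=e^{sn}p_n.
\end{equation}
For $x=g^{-1}o\in Q_{n,Z}$, write $a_ng\gamma=pu\exp(-Z)$ with $\gamma\in\Gamma$, and let $v=\gamma o$. Since $gv=a_{-n}po$, we have $d(x,v)\lesssim e^{-n}$. Moreover $H(v)\lesssim\norm{\gamma\be}\lesssim e^{ny_1-\chi(Z)}=e^{\ell_n}$. So the ball of $X$ with center $x$ and radius $e^{-n}$ lies in $A$.

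We also have $Z(x,n-j)=Z(a_{-j}\Lambda)+O(1)$, where $\Lambda=a_ng\Gamma$, and in particular $Z(x,n)=Z+O(1)$. By Lemma~\ref{lem:count} and \eqref{eq:backward}, the number of points of $Q_{n,Z}$ in a set of diameter $O(e^{-\sigma})$ is
\begin{equation}\label{eq:Qupper}
\lesssim
\begin{cases}
e^{(s-c)(n-\sigma)}&\text{if }n-m\leq\sigma\leq n,\\
e^{D_I(n-m-\sigma)+s'm}=e^{sn}p_ne^{-D_I\sigma}&\text{if }0\leq\sigma\leq n-m.
\end{cases}
\end{equation}
For the second line, we cover the relevant part of $X_I$ by $O(e^{D_I(n-m-\sigma)})$ balls of radius $e^{-(n-m)}$, and use $Z(x,n-m)=O(1)$ in each of them.

\smallskip\noindent\emph{Step 4: mass distribution.}
For every $n\in\mathcal N$, $Z\in\mathcal Z_n$ and $x\in Q_{n,Z}$, spread a mass $e^{-sn}$ uniformly over the ball $B(x,e^{-n})$ of $X$. The resulting measure $\nu$ is carried by $A$, and $\nu(A)\gtrsim S$ by \eqref{eq:pn} and \eqref{eq:Qlower}. For $\sigma\geq0$, we estimate $\nu(B(z,e^{-\sigma}))$ by dividing the pairs $(n,Z)$ into three classes.

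The pairs with $\sigma\leq n-m$ contribute $\lesssim Se^{-D_I\sigma}\leq Se^{-s\sigma}$ in total, by \eqref{eq:Qupper}.

A pair with $n-m<\sigma\leq n$ contributes $\lesssim e^{-s\sigma}e^{-c(n-\sigma)}$. All contributing points $x$ have the same position $Z(x,\sigma)$ up to $O(1)$. By \eqref{eq:speed}, only $O((1+n-\sigma)^{\dim\fa})$ values of $Z$ contribute for each $n$. The total is $\lesssim e^{-s\sigma}$.

For each $n<\sigma$, only $O(1)$ values of $Z$ and $O(1)$ points $x$ contribute. Each gives $\lesssim e^{-sn}e^{-D(\sigma-n)}=e^{-s\sigma}e^{-(D-s)(\sigma-n)}$. Since $s<D$, the total is again $\lesssim e^{-s\sigma}$.

Thus $\nu(B(z,r))\lesssim Sr^s$ for all $r\leq1$, and $\abs A_s\gtrsim1$.
\end{proof}

\subsection{A maximal inequality}

We shall also use a weak-type inequality for the content, of the kind found in \cite{ov}. Volumes are understood as outer measures.

\begin{lemma}\label{lem:maximal}
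For $A\subset X$, $0<\eps\leq1$ and $r>0$, let $A_{\eps,r}=\{x:\abs{A\cap B(x,r)}_s>\eps r^s\}$. Then
\[
\Bigl\lvert\bigcup_{r>0}A_{\eps,r}\Bigr\rvert_s\lesssim\eps^{-1}\abs A_s
\qquad\text{and}\qquad
\vol A_{\eps,r}\lesssim\abs A_s^{D/s}+\eps^{-1}r^{D-s}\abs A_s.
\]
\end{lemma}

\begin{proof}
Cover $A$ by balls $B(z_i,r_i)$ with $\sum r_i^s<\infty$, and let $\nu$ be the sum of the point masses $r_i^s$ at $z_i$. The union of the balls $B(z_i,2r_i)$ has content $\lesssim\nu(X)$ and volume $\lesssim\nu(X)^{D/s}$. If $x$ lies outside this union, every $B(z_i,r_i)$ that meets $B(x,r)$ has its center in $B(x,2r)$. If moreover $x\in A_{\eps,r}$, this gives $\nu(B(x,2r))>\eps r^s$. Both bounds follow from the $5r$-covering lemma, applied to these balls for all $r$ or for a single $r$.
\end{proof}

\section{Nested balls and the set $E(\psi)$}\label{sec:construction}

Let $\psi$ be non-increasing with $\psi(q)=o(q^{-\beta})$. For $v\in X(\Q)$ and $t\geq0$, set
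\begin{gather*}
t_v=-\log\psi(H(v)),\qquad B_v=B(v,e^{-t_v}),\\
\ell(t)=\sup\bigl(\{0\}\cup\{\log q:\psi(q)\geq e^{-t}\}\bigr),\qquad r_\psi(t)=\ell(t)-t/\beta.
\end{gather*}
The function $\ell$ is non-decreasing and tends to $+\infty$, while $r_\psi$ tends to $-\infty$. Only finitely many $w\in X(\Q)$ have $t_w$ below a given bound. If $t_w\geq0$, then $\log H(w)\leq\ell(t_w)$, and Lemma~\ref{lem:dani}(a) gives
\begin{equation}\label{eq:threshold}
d(x,w)\lesssim e^{-t_w}\ \Longrightarrow\ c_x(t_w)\leq r_\psi(t_w)+O(1).
\end{equation}

Integrate $f(t,u)$ over the region $\{t\geq0,\ 0\leq u\leq\ell(t)\}$ in the two possible orders. By \eqref{eq:submult}, the integral in $u$ is $\asymp f(t,\ell(t))$ for large $t$, and the integral in $t$ is $\asymp f(-\log\psi(e^u),u)$ for large $u$. So the integral \eqref{eq:integral} diverges if and only if
\begin{equation}\label{eq:series}
\sum_{n\in\N}f(n,\ell(n))=\infty.
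\end{equation}

\subsection{Two elementary moves}

To bound the content of $E(\psi)$ from below, we shall construct a point of $E(\psi)$ outside a given open set $A$ of small content. For $A\subset X$ and a ball $B$ of radius $r$, write
\[
\Phi(B)=r^{-s}\abs{A\cap B}_s.
\]
The first move keeps the orbit in a compact set and decreases $\Phi$.

\begin{lemma}[Waiting]\label{lem:wait}
There are constants $\eps_0>0$ and $T_0\in\N$, and a time $t_*$ depending on $\psi$, such that the following holds for every $A$. Let $B$ be a regular ball of time $t\geq t_*$ with $\Phi(B)\leq\eps$, where $0<\eps\leq\eps_0$. Then $B$ contains a regular ball $B'$ of time $t+T_0$ with $\Phi(B')\leq\eps/2$, which meets no $B_w$ with $t_w\in[t,t+T_0]$.
\end{lemma}

\begin{proof}
For $T_0$ large, \eqref{eq:return} shows that the points $x\in\frac12B$ for which $B'=B(x,e^{-t-T_0})$ is regular fill a volume $\gtrsim e^{-Dt}$. By Lemma~\ref{lem:maximal} applied to $A\cap B$, those for which $\Phi(B')>\eps/2$ fill a volume $\lesssim(\eps_0^{D/s}+e^{-(D-s)T_0})e^{-Dt}$. So a suitable $x$ exists if $\eps_0$ is small and $T_0$ large. The function $c_x$ is bounded on $[t,t+T_0]$ in terms of $T_0$, while $r_\psi\to-\infty$. The last assertion thus follows from \eqref{eq:threshold}.
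\end{proof}

By \eqref{eq:volcontent}, we may also assume that $\abs B_s>\eps_0r^s$ for every ball $B$ of radius $r\leq1$. The second move enters the annulus
\[
\mathcal R(v,\eta)=\{x:(1-\eta)\psi(H(v))<d(x,v)<\psi(H(v))\}
\]
and brings the orbit back from the cusp.

\begin{lemma}[Leaving the cusp]\label{lem:exit}
Given $\eta\in(0,1)$ and $M\geq1$, there is $R_0$ with the following property. Let $v\in X(\Q)$ and $L=t_v/\beta-\log H(v)$. Assume that
\begin{enumerate}[label=(\roman*)]
\item $\log H(v)-\sigma/\beta\leq c_v(\sigma)+M$ for some $\sigma\in[0,t_v-R_0]$;
\item $r_\psi(t)\leq-L+M$ for all $t\geq t_v$.
\end{enumerate}
Then there are an integer $t'>t_v$ and a set of points $x$, of content $\gtrsim_\eta e^{-st_v}$, for which $B(x,e^{-t'})$ is regular, lies in $\mathcal R(v,\eta)$, and meets no $B_w$ with $w\neq v$ and $t_w\in[t_v,t']$.
\end{lemma}

\begin{proof}
Since $c_v\leq0$, condition (i) gives $L\geq R_0/\beta-M$, so $L$ is large. By Lemma~\ref{lem:dani}, the vector $a_{t_v}g_v^{-1}\bv$ has norm $\asymp e^{-L}$, and all lattice vectors not collinear with it have norm $\gtrsim_Me^{R_0-L}$. In particular $c_v(t_v)=-L+O_M(1)$.

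Suppose that $w\neq v$, that $t_w\geq t_v$ and that $x\in B_v\cap B_w$. By \eqref{eq:close}, Lemma~\ref{lem:dani}(a) and (ii),
\[
e^{R_0-L}e^{-(t_w-t_v)/\beta}\lesssim_M\norm{a_{t_w}g_x^{-1}\bw}\lesssim e^{r_\psi(t_w)}\lesssim_Me^{-L}.
\]
Hence
\begin{equation}\label{eq:late}
t_w\geq t_v+\beta R_0-O_M(1).
\end{equation}

Since $X$ is connected, there is $z$ with $d(z,v)=(1-\eta/2)e^{-t_v}$. Put $t_1=t_v+\log(4/\eta)$, so that $B(z,e^{-t_1})\subset\mathcal R(v,\eta)$. The position $Z=Z(z,t_1)$ satisfies $\chi(Z)=L+O_{\eta,M}(1)$, and so $L/2\leq\chi(Z)\leq2L$ if $R_0$ is large. We can therefore choose $C\geq1$, bounded independently of $\eta$ and $M$, such that $Z\preceq CL\,Y^*$ and $t'=t_1+CL$ is an integer.

For each integer $j\in[\beta R_0/2,CL]$, apply Lemma~\ref{lem:nondiv} to $\Lambda(z,t_1)$ at time $j$, with $Z'=(1-\frac j{CL})Z$ and $R=\frac{\beta j}{4C}$. If $R_0$ is large, the exceptional sets have total measure at most $1/4$. Together with \eqref{eq:return}, this shows that for at least half of the $u\in U_1$, the point $x=\pi_{z,t_1}(u)$ is the center of a regular ball of time $t'$ and satisfies
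\[
c_x(t_1+j)\geq-L+\frac j{4C}-O_{\eta,M}(1)\qquad\text{for all these }j.
\]
By \eqref{eq:volcontent}, these points form a set of content $\gtrsim_\eta e^{-st_v}$, and $B(x,e^{-t'})\subset B(z,e^{-t_1})$ for each of them.

Suppose that $B(x,e^{-t'})$ meets $B_w$, with $w\neq v$ and $t_w\in[t_v,t']$. By \eqref{eq:late}, $j=\lfloor t_w-t_1\rfloor$ lies in the above range. But \eqref{eq:threshold} and (ii) give $c_x(t_1+j)\leq-L+O_M(1)$, a contradiction for $R_0$ large.
\end{proof}

\subsection{Choice of the rational points}

We can now carry out one stage of the construction.

\begin{proposition}\label{prop:stage}
Assume either that \eqref{eq:series} holds, or that $A=\varnothing$. Let $\eta\in(0,1)$, and let $B$ be a regular ball of time $t_B\geq t_*$ with $\Phi(B)\leq\eps_0$. Then there are $v\in X(\Q)$ and a regular ball $B'\subset B\cap\mathcal R(v,\eta)$, of time $t'>t_v>t_B$, such that $\Phi(B')\leq\eps_0$ and $B'$ meets no $B_w$ with $w\neq v$ and $t_w\in[t_B,t']$.
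\end{proposition}

\begin{proof}[Proof when \eqref{eq:series} holds]
We use an integer $R$, large in terms of $\eta$, then $\eps_1>0$, small in terms of $R$ and $\eta$, and then $\eps_2>0$, small in terms of $\eps_1$. The implied constants do not depend on these parameters.

\smallskip\noindent\emph{Step 1: an envelope of $\ell$.}
As in \cite{bs,hlw}, we have to single out scales at which $\psi$ behaves well. Let $\phi(t)=\min(yt/2,t/\beta)$ for $t\in\R$, and put
\[
\bar\ell(t)=\max_{n\in\N}\bigl(\ell(n)+\phi(t-n)\bigr).
\]
The maximum exists because $r_\psi\to-\infty$. The slopes of $\bar\ell$ lie in $[y/2,1/\beta]$, one has $\ell\leq\bar\ell+O(1)$, and $\bar\ell(t)-t/\beta$ is non-increasing and tends to $-\infty$.

Call $n\in\N$ \emph{good} if $\bar\ell(n)=\ell(n)$. Since $\phi$ is superadditive, any $n$ attaining the maximum in $\bar\ell(t)$ is good. Since $y/2<y<1/\beta$, we have
\begin{equation}\label{eq:tent}
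\sum_{j\in\Z}f(j,\phi(j))<\infty.
\end{equation}
In view of \eqref{eq:submult} and \eqref{eq:series}, there are therefore infinitely many good integers.

\smallskip\noindent\emph{Step 2: a range of times.}
Choose $t_1\in t_B+T_0\N$ so large that $2^{-(t_1-t_B)/T_0}\eps_0\leq\eps_2$ and $\bar\ell(t_1+R)\leq t_1/\beta$, and that $\ell(t_1)$ exceeds a large constant depending on $\psi$. For an integer $t_0\geq t_1$ and a good integer $T$, put
\[
\ell_n=\bar\ell(t_0+R+n)-t_0/\beta\leq n/\beta,
\qquad
\Sigma(t_0)=\sum_{n=0}^{T-R-t_0}f(n,\ell_n).
\]
Let $\Sigma'(t_0)$ be the part of this sum for which $t_0+R+n$ is good.

The function $\phi$ is additive on each half-line. Hence, for $t\in[t_0+R,T]$, we can write $\bar\ell(t)=\bar\ell(\tau)+\phi(t-\tau)$, where $\tau$ is either $t_0+R$ or a good integer in $[t_0+R,T]$. The terms of $\Sigma(t_0)$ with $n\leq T_0$ are bounded. So \eqref{eq:submult} and \eqref{eq:tent} give
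\[
\Sigma(t_0)\lesssim1+\Sigma'(t_0)\qquad\text{and}\qquad\Sigma(t_0)\lesssim1+\Sigma(t_0+T_0).
\]
Let $C_2$ be a constant such that $\Sigma(t_0)\geq C_2$ implies $\Sigma'(t_0)\geq C_1$. By \eqref{eq:series}, we can choose a good $T$ with $\Sigma(t_1)\geq C_2$. Let $t_0$ be the largest element of $t_1+T_0\N$ with $\Sigma(t_0)\geq C_2$. Then
\begin{equation}\label{eq:balanced}
\Sigma'(t_0)\geq C_1\qquad\text{and}\qquad\Sigma(t_0)\lesssim1.
\end{equation}
By repeated use of Lemma~\ref{lem:wait}, there is a regular ball $B_0\subset B$ of time $t_0$, with $\Phi(B_0)\leq\eps_2$, that meets no $B_w$ with $t_w\in[t_B,t_0]$.

\smallskip\noindent\emph{Step 3: comparison of contents.}
We claim that some $x\in B_0$ has the three following properties.
\begin{enumerate}[label=(\Alph*)]
\item There are a good integer $\tau\in[t_0+R,T]$ and $v\in X(\Q)\cap\frac12B_0$ such that $d(x,v)\lesssim e^{R-\tau}$ and $\log H(v)<\ell(\tau)$.
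\item $c_x(t)\geq\bar\ell(t+R)-t/\beta-O(1)$ for all $t\in[t_0,T-R]$.
\item $\abs{A\cap B_0\cap B(x,r)}_s\leq\eps_1r^s$ for all $r>0$.
\end{enumerate}
By Proposition~\ref{prop:lower} and \eqref{eq:balanced}, the points satisfying (A) form a set of content $\gtrsim e^{-st_0}$. By Proposition~\ref{prop:upper}, the points of $B_0$ with $c_x(t)\leq\bar\ell(t+R)-t/\beta-M_0$ for some integer $t\in[t_0,T-R]$ form a set of content $\lesssim f(0,-M_0)\Sigma(t_0)e^{-st_0}$. By Lemma~\ref{lem:maximal}, those violating (C) form a set of content $\lesssim(\eps_2/\eps_1)e^{-st_0}$. The claim follows on taking for $M_0$ a large constant and $\eps_2/\eps_1$ small. Note that $M_0$ does not depend on $R$, thanks to \eqref{eq:balanced}.

\smallskip\noindent\emph{Step 4: the point $v$ has no competitor.}
Let $\sigma=\tau-R$. By (A), (B) and Lemma~\ref{lem:dani}(a),
\[
\ell(\tau)-O(1)\leq c_x(\sigma)+\sigma/\beta\leq\log H(v)+O(1)\leq\ell(\tau)+O(1).
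\]
So $\log H(v)=\ell(\tau)+O(1)$ and $c_v(\sigma)=\log H(v)-\sigma/\beta+O(1)$. In particular $H(v)$ is large, and $t_v\geq0$. The inequality $\log H(v)<\ell(\tau)$ gives $t_v\leq\tau$. On the other hand, for $0\leq t\leq\tau$,
\begin{equation}\label{eq:left}
\ell(t)\leq\bar\ell(t)+O(1)\leq\log H(v)-\tfrac y2(\tau-t)+O(1).
\end{equation}
Since $\log H(v)\leq\ell(t_v)$, it follows that $t_v=\tau+O(1)$. For $t\geq t_v$ we then have
\[
r_\psi(t)\leq\bar\ell(t_v)-t_v/\beta+O(1)=\log H(v)-t_v/\beta+O(1).
\]
Thus $v$ satisfies the hypotheses of Lemma~\ref{lem:exit} with $M=O(1)$, provided $R$ is large in terms of $\eta$. Also $B_v\subset B_0$.

Suppose that $B_w$ meets $B_v$, with $w\neq v$ and $t_w\in[t_0,t_v]$. Then $d(v,w)\leq2e^{-t_w}$. If $t_w\leq\sigma$, we get $d(x,w)\lesssim e^{-t_w}$, and (B) and \eqref{eq:threshold} give
\[
yR/2\leq\bar\ell(t_w+R)-\bar\ell(t_w)\leq O(1).
\]
If $t_w\geq\sigma$, then Lemma~\ref{lem:dani}(b) and \eqref{eq:left} give
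\[
t_w-\sigma-O(1)\leq\log H(w)-\log H(v)\leq-\tfrac y2(\tau-t_w)+O(1).
\]
Since $\tau-\sigma=R$, both cases are impossible for $R$ large.

Finally, (C) gives $\abs{A\cap B_v}_s\lesssim\eps_1e^{sR}e^{-st_v}$. Apply Lemma~\ref{lem:maximal} to $A\cap B_v$ with $\eps=\eps_0$. If $\eps_1$ is small enough, it shows that one of the balls $B'$ provided by Lemma~\ref{lem:exit} satisfies $\Phi(B')\leq\eps_0$. This ball has all the required properties.
\end{proof}

\begin{proof}[Proof when $A=\varnothing$]
Put $\xi(q)=q^\beta\psi(q)$. Since $\xi\to0$, there are arbitrarily large $q_0$ such that $\xi(q)\leq2\xi(q_0)$ for all $q\geq q_0$. If $B_0$ is a regular ball of time $t_0$, then $\frac12B_0$ contains a rational point $v$ with $H(v)\asymp e^{t_0/\beta}$, by Lemma~\ref{lem:rescale} with $z=o$ and Lemma~\ref{lem:dani}(a). Use Lemma~\ref{lem:wait} to reach such a ball $B_0\subset B$, meeting no $B_w$ with $t_w\in[t_B,t_0]$, at a time $t_0$ for which $q_0\lesssim H(v)\leq q_0$.

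Then $t_v-t_0=-\log\xi(H(v))+O(1)$ is as large as we wish, and condition (i) of Lemma~\ref{lem:exit} holds with $\sigma=t_0$ and $M=O(1)$. By monotonicity of $\psi$ and the choice of $q_0$, we have $\xi(q)\lesssim\xi(H(v))=e^{-\beta L}$ for all $q\geq H(v)$. If $t\geq t_v$ and $\psi(q)\geq e^{-t}$, then either $q\leq H(v)$ or $q^\beta e^{-t}\leq\xi(q)\lesssim e^{-\beta L}$. This gives (ii).

It remains to exclude the balls $B_w$ with $t_0\leq t_w<t_v$. For these, $H(w)<H(v)$. If one of them meets $B_v$, Lemma~\ref{lem:dani}(b) gives $H(w)\gtrsim e^{t_w-t_0}H(v)$. Hence $t_w=t_0+O(1)$ and $H(w)\asymp e^{t_0/\beta}$, so that $\xi(H(w))\asymp1$. This is false for $q_0$ large, and Lemma~\ref{lem:exit} provides $B'$.
\end{proof}

\subsection{Hausdorff measure and dimension}

Start from a ball $B$ as in Proposition~\ref{prop:stage}, and apply that proposition repeatedly, with $\eta=2^{-i}$ at the $i$-th stage. We obtain rational points $v_i$ with $t_{v_i}\to\infty$, and nested balls with $\Phi\leq\eps_0$ that shrink to a point $x\in B$. This point lies in every annulus $\mathcal R(v_i,2^{-i})$, and in no ball $B_w$ with $t_w\geq t_B$ other than the $B_{v_i}$. Therefore $x\in E(\psi)$.

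\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By \eqref{eq:return}, every non-empty open set contains regular balls of arbitrarily large time. Apply the construction with $A=\varnothing$ and any $s$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:law}]
Suppose first that the integral converges. If $x\in W(\psi)$, then $x\in B_w$ for infinitely many $w$, and Lemma~\ref{lem:dani}(a) gives $c_x(n)\leq\ell(n)-n/\beta+O(1)$ for the corresponding integers $n=\lceil t_w\rceil$. By Proposition~\ref{prop:upper} with $t_0=0$, the points satisfying this inequality for a given $n$ are covered by $O(e^{sn}f(n,\ell(n)))$ balls of radius $e^{-n}$. Since $\sum_nf(n,\ell(n))<\infty$, we get $\cH^s(W(\psi))=0$.

Suppose now that the integral diverges. We claim that every regular ball $B$ of time $t\geq t_*$ satisfies
\[
\abs{E(\psi)\cap B}_s\geq\eps_0e^{-st}.
\]
Otherwise, slightly enlarging the balls of a cover, we find an open set $A\supset E(\psi)\cap B$ for which $\Phi(B)\leq\eps_0$. The point $x$ constructed above belongs to $A$. The nested balls are thus eventually contained in $A$, and then satisfy $\Phi>\eps_0$. This is a contradiction.

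By \eqref{eq:return}, for all large $t$, the open set $\mathcal O$ contains $\gtrsim_{\mathcal O}e^{Dt}$ disjoint regular balls of time $t$. Hence $\cH^s(E(\psi)\cap\mathcal O)\gtrsim_{\mathcal O}e^{(D-s)t}$, and we let $t\to\infty$.

Finally, if $1/\lambda_\psi<y$, then \eqref{eq:integral} converges. If $1/\lambda_\psi>y$, then the terms of \eqref{eq:series} are unbounded, because $\limsup\ell(n)/n=1/\lambda_\psi$. Since $s=\delta(y)$ is arbitrary in $(0,D)$, both $E(\psi)$ and $W(\psi)$ have dimension $\delta(1/\lambda_\psi)$.
\end{proof}

\section*{Conclusion}

We end with three questions that the arguments above do not settle.

\bigskip
\noindent\textbf{Other gauge functions.}
The geometric series in the proof of Proposition~\ref{prop:lower}, and the gain in Lemma~\ref{lem:wait}, both come from the inequality $s<D$. For gauge functions close to $r^D$, the cost of avoiding the balls $B_w$ is no longer negligible, and a criterion for $E(\psi)$ would have to take it into account.

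\bigskip
\noindent\textbf{The Riemannian distance.}
When $U$ is not abelian, the Riemannian and Carnot--Carath\'eodory distances are not equivalent. The flow $a_t$ does not rescale Riemannian balls to unit size, and our results do not cover exact approximation for that distance.

\bigskip
\noindent\textbf{The critical rate.}
Theorem~\ref{thm:existence} leaves out the functions $\psi(q)=cq^{-\beta}$ with $c$ small. For these the excursions have bounded depth, whereas Lemma~\ref{lem:exit} needs a depth tending to infinity as $\eta\to0$. Showing that $E(\psi)$ is non-empty for all small $c$ amounts to finding a Hall ray in the Lagrange spectrum of $X$.

\end{document}
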